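\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\scl}{\operatorname{sc}}
\newcommand{\size}{\operatorname{size}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\title{Deterministic NP-Hardness of Learning Two Halfspaces\\
with Polynomial Thresholds of Every Constant Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

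\begin{document}
\maketitle

\begin{abstract}
We show that low-degree polynomials do not help in learning an intersection of two halfspaces, unless $\mathrm{NP}=\mathrm{RP}$. Fix any constants $D$ and $c$, and suppose that labeled points in $\R^d$ are classified perfectly by an intersection of two halfspaces. It is NP-hard, under a deterministic reduction, to find a Boolean function of $d^c$ polynomial threshold functions of degree $D$ that is correct on more than a $1/2+d^{-c}$ fraction of them. This answers a question of Khot and Saket~\cite{KS11}.

The proof starts from the weighted moment reconstruction that Hair and Sahai developed for the shortest vector problem~\cite{HS-svp}. We carry it to characteristic zero, where the weights are the coefficients of a hypothesis. On an unsatisfiable formula, almost every block of these weights has many nonzero entries, however they cancel. We use this to hide each label at a scale that two honest halfspaces can read and that no polynomial of degree $D$ can.
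\end{abstract}

\section{Introduction}

A \emph{polynomial threshold function} (PTF) of degree $D$ on $\R^d$ has the form $\operatorname{sgn}P(z)$, where $P$ is a real polynomial of degree at most $D$ and $\operatorname{sgn}0=1$. A halfspace is the case $D=1$. Linear programming learns one halfspace in polynomial time under every distribution, and the same method learns one PTF of constant degree~\cite{BEHW}. For an intersection of two halfspaces, the existence of a polynomial-time algorithm has been open since the work of Baum~\cite{Baum}, and it remains open~\cite{DKMRT}. The first algorithm running in time $2^{o(d)}$ was found this year by Alman, Patel and Servedio~\cite{APS}.

The standard approach is to fit polynomials to the data, possibly many times, and to combine their signs. It succeeds when the halfspaces have small weights or a large margin~\cite{KOS,KSmargin}. We ask whether any efficient algorithm can find a hypothesis of this kind in general.

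\begin{problem}[Two Halfspaces versus $(D,c)$-Hypotheses]\label{prob}
The input is a list of points of $\Z^d$, with coordinates of at most $d$ bits and with labels in $\{\pm1\}$. Decide which of the following holds, given that one of them does.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some intersection of two halfspaces is correct on every point.
\item Every Boolean function of at most $d^c$ PTFs of degree $D$ is correct on at most a $1/2+d^{-c}$ fraction of the list.
\end{enumerate}
\end{problem}

\paragraph{A Brief History of Hardness for Two Halfspaces.}
Megiddo~\cite{Meg} and Blum and Rivest~\cite{BR} proved that finding two consistent halfspaces is NP-hard. Alekhnovich, Braverman, Feldman, Klivans and Pitassi~\cite{ABFKP} allowed the hypothesis to be an intersection of any constant number of halfspaces. Khot and Saket~\cite{KS11} allowed any function of a constant number of halfspaces, and showed that even a constant advantage over $1/2$ is hard to obtain. Their result is the closest to ours. They asked whether it extends to hypotheses built from low-degree polynomials.

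Hardness against PTFs has been proved when the labels are noisy. Diakonikolas, O'Donnell, Servedio and Wu~\cite{DOSW} treated a noisy halfspace and hypotheses of degree two. Bhattacharyya, Ghoshal and Saket~\cite{BGS} reached every constant degree, with constant advantage. In Problem~\ref{prob} no label may be wrong. Sherstov~\cite{She} showed that representing an intersection of two halfspaces by a single PTF can require degree $\Omega(d)$. That theorem does not address weak hypotheses or combinations of PTFs. These always exist, and the difficulty lies in finding them. Finally, cryptographic assumptions rule out all efficient learners when the number of halfspaces grows with the dimension~\cite{KSh,DV,Tie}, but these results do not reach two halfspaces.

\paragraph{Our Result.}
We answer the question of Khot and Saket for every constant degree. The number of polynomials and the inverse of the advantage may both be arbitrary fixed powers of $d$.

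\begin{theorem}[Main Theorem]\label{thm:main}
For all positive integers $D$ and $c$, Problem~\ref{prob} is NP-hard under a deterministic polynomial-time many-one reduction.
\end{theorem}

\begin{corollary}\label{cor:pac}
Fix $D$ and suppose $\mathrm{NP}\ne\mathrm{RP}$. Then no polynomial-time algorithm PAC learns intersections of two halfspaces, even with inverse-polynomial advantage, if its hypothesis is a Boolean circuit applied to PTFs of degree $D$.
\end{corollary}

This covers boosting with a polynomial kernel of constant degree, polynomial-size decision trees with polynomial tests of constant degree, and threshold networks whose first layer consists of such tests. To our knowledge the question was open even for a single PTF of large constant degree and a constant advantage. The target class cannot be simplified much: one halfspace is learnable, and the parity of two halfspaces is, away from their boundaries, a PTF of degree two. The theorem does not rule out arbitrary hypotheses. Our points also need polynomially many bits of precision, so we make no claim about the Boolean cube or about large margins.

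\paragraph{From Short Vectors to Polynomial Thresholds.}
Hair and Sahai~\cite{HS-svp}, adapting OpenAI's reduction for the closest vector problem~\cite[Chapter~7]{OpenAI}, encode an assignment in blocks with one position for each possible value. They allow arbitrary weights in $\F_q$ and use the weighted moments of a polynomial to show that a block of a short codeword must have many nonzero entries. A Hadamard matrix then turns this into a gap in length.

We follow the same plan with real weights. Section~\ref{sec:reconstruction} is their reconstruction argument, restated for rank in characteristic zero. The argument at the anchors is theirs. Their moment tests use arithmetic modulo $q$, which real weights cannot enforce, so we pass from rank to support through binary digits. Pairing a rank gap with small digits, and using rank condensers for it, also appears in their work on witness encryption~\cite{HS-we}. Related gaps for rank and for Hamming weight are proved in~\cite{GRT,HS-l2}. Signed weights on tables go back at least to~\cite{DKRS}.

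Two further ingredients come from the study of Boolean functions. One is the four-bit function of Ambainis~\cite{Amb}, whose iterates have certificates much larger than their degree~\cite{OSTWZ}. This kind of separation originates with Nisan and Wigderson~\cite{NW}. The other is the use of widely separated scales to defeat polynomials, as in Minsky and Papert~\cite{MP} and Sherstov~\cite{She}. The new steps are Proposition~\ref{prop:steer}, which controls all the factors of a polynomial at once, and the construction of Section~\ref{sec:points}. The proof does not use the PCP theorem.

\section*{AI Use}
The proofs and the text were produced by an AI model. They have not been verified by a human referee.

\section{Preliminaries}\label{sec:prelim}

Write $[N]=\{1,\ldots,N\}$, and let $\langle a\rangle_p\in\{0,\ldots,p-1\}$ be the residue of $a$ modulo $p$.

Consider a system of polynomial equations over $\Q$. Let $I_\Delta$ be the span of the products $pf$ of degree at most $\Delta$, where $f=0$ is an equation and $p$ is a monomial. A \emph{weighting of degree $\Delta$} is a $\Q$-valued linear functional $y$ on the polynomials of degree at most $\Delta$ that vanishes on $I_\Delta$. It is \emph{live} if $y(1)\ne0$. \emph{Conditioning} $y$ on a polynomial $g$ gives the weighting $f\mapsto y(gf)$ of degree $\Delta-\deg g$, which is live when $y(g)\ne0$. A weighting \emph{on $h$ copies} is a weighting of the system formed by $h$ disjoint copies of the variables and equations. We write $f^{(a)}$ for $f$ in the variables of copy $a$.

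A \emph{fiber} is a family of variables $(x_w)_w$, called its entries, subject to the equations $\sum_wx_w=1$ and $x_wx_{w'}=0$ for $w\ne w'$. A \emph{choice} sets one entry of each fiber to $1$ and the others to $0$.

\begin{lemma}[Fiber Identities]\label{lem:identities}
If a polynomial $f$ in the entries of fibers vanishes at every choice, then $f\in I_{\deg f}$.
\end{lemma}

\begin{proof}
Eliminate one entry of each fiber by its linear equation. Since $x_wx_{w'}$ and $x_w^2-x_w$ lie in $I_2$, we can then reduce $f$, without raising its degree, to a combination of monomials containing at most one entry of each fiber. If this remainder is nonzero, take a monomial of least degree in it. Choose its entries, and choose the eliminated entry in every other fiber. Only that monomial survives, so $f$ does not vanish at this choice.
\end{proof}

The next lemma is a rank condenser in the style of~\cite{GR,GK}.

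\begin{lemma}[Rank Condenser]\label{lem:condenser}
Let $\mathbf M\in\Q^{r\times N}$ have rank $r\ge1$, and let $p>N$ be prime. For $\zeta\in\F_p$, let $\mathbf A_\zeta$ be the integer matrix with entries $\langle i^j\zeta^i\rangle_p$, for $i\in[N]$ and $0\le j<r$. Then $\mathbf M\mathbf A_\zeta$ is nonsingular for all but at most $rN$ values of $\zeta$.
\end{lemma}

\begin{proof}
We may replace the rows of $\mathbf M$ by a $\Z$-basis of the integer vectors in their span. They are then independent modulo $p$. Row-reduce over $\F_p$ so that the rows end with a $1$ in distinct positions $i_1,\ldots,i_r$. The determinant of the product is a polynomial in $\zeta$ of degree $\sum_si_s\le rN$, whose leading coefficient is the Vandermonde determinant of $i_1,\ldots,i_r$. Away from its roots, the integer determinant is nonzero modulo $p$.
\end{proof}

\begin{lemma}[Almost Independent Signs~\cite{NN,AGHP}]\label{lem:signs}
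Given a finite set $\Sigma$, an integer $u$ and $\eta>0$, one can construct in time polynomial in $|\Sigma|$, $2^u$ and $1/\eta$ a list $\cR$ of functions $\Sigma\to\{\pm1\}$ with the following property. The values of a random member of $\cR$ at any $u$ or fewer distinct points are within total variation distance $\eta$ of uniform.
\end{lemma}

\begin{lemma}[Two Estimates]\label{lem:estimates}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Among vectors in $\Z^N$ with entries of magnitude at most $M_0$, suppose one lies in the span of some others. Then it is a combination of them whose coefficients have total magnitude at most $N\cdot N!\,M_0^N$.
\item Let $F$ be a real polynomial of degree at most $\Gamma$ having a coefficient of magnitude at least $\nu$. Then $|F(\theta)|\ge\nu/((\Gamma+1)(R+1)^\Gamma)$ for all but at most $\Gamma$ values $\theta\in[R]$.
\end{enumerate}
\end{lemma}

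\begin{proof}
For (a), pass to an independent subset and use Cramer's rule. For (b), interpolate at $\Gamma+1$ exceptional values. Each Lagrange polynomial has coefficients of magnitude at most $(R+1)^\Gamma$, so all coefficients of $F$ would be smaller than $\nu$.
\end{proof}

\section{Technical Overview}\label{sec:overview}

The reduction produces pairs of points $(z^+,z^-)$ with opposite labels. For a satisfiable formula, two halfspaces classify both points of every pair. For an unsatisfiable formula, each polynomial of degree $D$ has the same sign at the two points of almost every pair. A union bound then handles any function of many polynomials.

\paragraph{Hiding the Label at Different Scales.}
Think of a point as two functions $z_1,z_2$ of an assignment $\sigma$. A satisfying assignment gives the classifier ``$z_1(\sigma)\ge0$ and $z_2(\sigma)\ge0$''. We partition the assignments into classes, one for each primitive direction $j=(j_1,j_2)$ with $j_1+j_2\le D$. On class $j$, the two functions have magnitudes about $W^{\alpha_{j,1}}$ and $W^{\alpha_{j,2}}$, where $W$ is huge and the points $\alpha_j$ lie near a circle. For the positive label both functions are positive. For the negative label we multiply them by $(-1)^{j_2}$ and $(-1)^{j_1}$, so at least one becomes negative.

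Now take a weighted sum of $z_1(\sigma)^{m_1}z_2(\sigma)^{m_2}$ over assignments $\sigma$. If every class contributes, the sum is dominated by the class in the direction of $(m_1,m_2)$. On that class the two sign changes cancel. Thus the label is invisible unless the weights avoid a class.

\paragraph{Making Every Class Contribute.}
A linear functional on our points is a weighting. It may have negative values, and it need not come from actual assignments. For an unsatisfiable formula we show that a live weighting has many nonzero entries in all but a polynomially small fraction of the fibers. Assigning random signs to these entries gives a partition in which the weighting meets both sides.

The failure probability is still too large, since the hypothesis may contain more polynomials than there are fibers. We therefore combine signs in a tree, using the $2\times2$ Hadamard matrix at each vertex. A level of the tree doubles the degree and cubes the failure probability. After $t$ levels the logarithm of the dimension has grown by a factor $O(t2^t)$, and the logarithm of the failure probability by a factor $3^t$.

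\paragraph{Polynomials with Several Factors.}
A polynomial of degree $D$ gives a weighting on up to $D$ copies of the variables. Two copies may describe the same assignment, as in $\sum_\sigma z_1(\sigma)z_2(\sigma)$, or different ones, as in $\sum_\sigma z_1(\sigma)\cdot\sum_\sigma z_2(\sigma)$. We show that after conditioning there is nothing in between. The copies fall into groups, and we can send each group to whichever class suits it best.

\paragraph{Weights That Cancel.}
Each such move uses up degree, so it cannot be applied to a weighting that is nonzero only on the highest-degree coordinates. We handle this by giving each point a sequence of tiers. Each tier has larger degree than the previous one and a slightly smaller scale. Moving to a better class gains more than descending one tier loses. The last tier is so small that it is masked by coordinates that do not depend on the label.

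\section{A Weighted Moment System}\label{sec:system}

Let $\varphi$ be a $3$CNF formula in $n\ge1$ variables. For a clause $C$, let $I_C$ index its variables and let $\Sat(C)\subseteq\{0,1\}^{I_C}$ be its satisfying assignments. Let $k_0\ge2$ be a constant that depends on $D$ and $c$, and let $k\ge k_0$ be least such that
\[
S=2^{k^2}
\]
is at least $n$ and at least the bit length of $\varphi$. Then $S$ is polynomial in the input length. Put $T=2nk^2$. As we introduce each variable, we give its \emph{intended value} for a satisfying assignment $\sigma$.

\subsection{The Moments}

Let $f_\sigma\in\Q[X]$ have degree less than $n$ and satisfy $f_\sigma(i)=\sigma_i$ at the \emph{anchors} $i\in[n]$. It takes integer values at $n$ consecutive integers, and hence at all integers. As in~\cite{HS-svp}, the \emph{types} are $\star$ and the pairs $(C,\beta)$ with $\beta\in\Sat(C)$.

For each type $\tau$ and $0\le j\le T$, introduce variables for the coefficients of a polynomial $\mu_{\tau,j}(X)$ of degree at most $nj$. Its intended value is $f_\sigma^j$ if $\tau=\star$ or $\tau=(C,\sigma|_{I_C})$, and is zero otherwise. Impose the following conditions.
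\begin{enumerate}[label=\textup{(M\arabic*)}]
\item $\mu_{\star,0}=1$.
\item $\mu_{\star,j}=\sum_{\beta\in\Sat(C)}\mu_{(C,\beta),j}$ for every clause $C$ and $j\le T$.
\item For $\tau=(C,\beta)$, $i\in I_C$ and $j\le T$, the polynomial $\sum_{r=0}^j\binom jr(-\beta_i)^{j-r}\mu_{\tau,r}$ is divisible by $(X-i)^j$.
\item $\mu_{\tau,i}\,\mu_{\star,j}=\mu_{\tau,i+j}$ whenever $i+j\le T$.
\end{enumerate}
The first three are linear equations in the coefficients, and the last is quadratic. Define the list of linear forms
\[
\cL=\bigl(\mu_{\star,j}(\xi):0\le j<k,\ \xi\in\{0,\ldots,nk\}\bigr).
\]
Their intended values are integers of magnitude at most $(n(nk)^n)^k$.

\subsection{Two Compressions}

Suppose that the forms in a list have intended values that are integers of magnitude less than $2^b$. For each form $\ell$, introduce $b$ \emph{digits} and the equation $\ell=\sum_{i<b}2^i\delta_{\ell,i}$. The intended digits are the binary digits of $|\ell|$ times the sign of $\ell$. Number all the digits $\delta_1,\ldots,\delta_N$. For a prime $p>N$ and $\zeta\in\F_p$, the \emph{compression} of the list consists of the $k$ forms
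\[
\sum_{i=1}^N\langle i^j\zeta^i\rangle_p\,\delta_i\qquad(0\le j<k).
\]
Their intended values have magnitude at most $Np$.

First compress $\cL$. It has $N_1=S^{O(1)}$ digits, and we use the least prime $p_1\ge2kN_1S^3$. This gives a list $\cL(\zeta_0)$ for every $\zeta_0\in\F_{p_1}$. Next compress each $\cL(\zeta_0)$. It has $N_2$ digits, with $k\le N_2=O(k^3)$, and we use the least prime $p_2\ge kN_22^{3k+2}$. This gives lists $\cL(\zeta_0,\zeta)=(\ell_0,\ldots,\ell_{k-1})$ whose intended values lie in
\[
\Omega=\{-N_2p_2,\ldots,N_2p_2\}^k,\qquad|\Omega|=2^{O(k^2)}=S^{O(1)}.
\]
Introduce variables $U_{\zeta_0,\zeta,v}$ for $v\in\Omega$, with the equations $\ell_j=\sum_vv_jU_{\zeta_0,\zeta,v}$. They are intended to indicate the value of the list.

\subsection{The Fibers}

Let $p_3$ be the least prime greater than $2N_2p_2$. A \emph{hash} is a tuple
\[
F=(\zeta_0;\zeta_1,\lambda_1,\ldots,\zeta_k,\lambda_k)\in\F_{p_1}\times(\F_{p_2}\times\F_{p_3})^k.
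\]
Introduce variables $V_{F,w}$ for $w\in\F_{p_3}^k$. Impose $\sum_wV_{F,w}=1$ and, for every $l\in[k]$ and $v\in\Omega$,
\begin{equation}\label{eq:hash}
V_{F,w}\,U_{\zeta_0,\zeta_l,v}=0\qquad\text{if }w_l\ne\textstyle\sum_jv_j\lambda_l^j\text{ in }\F_{p_3}.
\end{equation}
The $V_{F,w}$ are intended to indicate the unique $w$ compatible with the intended lists.

For each triple $H=(F,F',F'')$ of hashes, introduce a \emph{spreading fiber} with the additional equations
\begin{equation}\label{eq:triple}
x_{H,(w,w',w'')}=V_{F,w}V_{F',w'}V_{F'',w''}.
\end{equation}
Number the entries of all spreading fibers $x_1,\ldots,x_{N_3}$, and let $p_4$ be the least prime that is at least $N_3S^2$. For each $\zeta\in\F_{p_4}$, introduce a \emph{separating fiber} $(x_{\zeta,w})_{0\le w\le N_3p_4}$ with the additional equation
\begin{equation}\label{eq:separator}
s_\zeta:=\sum_{i=1}^{N_3}\langle\zeta^i\rangle_{p_4}\,x_i=\sum_ww\,x_{\zeta,w}.
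\end{equation}
It is intended to indicate the value of $s_\zeta$. This completes the system.

\begin{lemma}[Completeness of the System]\label{lem:system}
The system has $S^{O(1)}$ variables and equations and can be written down in time $S^{O(1)}$. If $\sigma$ satisfies $\varphi$, the intended values form a solution, and they are rationals of $S^{O(1)}$ bits. The exponents are absolute constants.
\end{lemma}

\begin{proof}
The primes $p_2,p_3$ are $2^{O(k)}$, so there are $S^{O(1)}$ hashes, each with $S^{O(1)}$ values. The other counts are immediate. In (M3) the intended polynomial is either zero or $(f_\sigma-\sigma_i)^j$. Every other equation holds by the definition of the intended values.
\end{proof}

\section{Weighted Moment Reconstruction over the Rationals}\label{sec:reconstruction}

Fix a live weighting $y$ of degree at least two. The \emph{column} of a linear form $\ell$ is the functional $p\mapsto y(\ell p)$ on polynomials of degree at most one. The \emph{rank} of a list of forms is the dimension of the span of their columns. A linear equation of the system gives the same linear relation among columns.

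\begin{proposition}[Rank of the Moments]\label{prop:rank}
If $\varphi$ is unsatisfiable, then $\cL$ has rank at least $k$.
\end{proposition}

\begin{proof}
Suppose the rank is less than $k$. Put $\K=\Q(X)$, and let $m_{\tau,j}\in\Q[X]$ be obtained by applying $y$ to the coefficients of $\mu_{\tau,j}$.

\emph{A Common Recurrence.}
By interpolation, the columns of the coefficients of $\mu_{\star,0},\ldots,\mu_{\star,k-1}$ lie in one space of dimension less than $k$. Extending scalars to $\K$, the columns of these $k$ polynomials are dependent. Write a dependence as a monic $G(Z)=\sum_jg_jZ^j\in\K[Z]$ of degree less than $k$. Evaluating it on $\mu_{\tau,i}$ and using (M4) gives
\[
\sum_jg_j\,m_{\tau,i+j}=0\qquad(0\le i\le T-\deg G).
\]
Hence there is a unique $\K$-linear map $\Lambda_\tau:\K[Z]\to\K$ that vanishes on the multiples of $G$ and satisfies $\Lambda_\tau(Z^j)=m_{\tau,j}$ for $j\le T$. Let $G_\tau$ be the monic generator of the largest ideal contained in $\ker\Lambda_\tau$. It divides $G$. By (M1) we have $G_\star\ne1$. By (M2) we have $\Lambda_\star=\sum_\beta\Lambda_{(C,\beta)}$, and so
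\begin{equation}\label{eq:divides}
G_\star\ \Big|\ \prod_{\beta\in\Sat(C)}G_{(C,\beta)}\qquad\text{for every clause }C.
\end{equation}

\emph{The Value at an Anchor.}
Fix $\tau=(C,\beta)$ and $i\in I_C$, and put $h=\deg G_\tau$. We claim that
\begin{equation}\label{eq:anchor}
G_\tau\in\Q[X][Z],\qquad G_\tau\equiv(Z-\beta_i)^h\pmod{X-i}.
\end{equation}
Assume $h\ge1$, since otherwise $G_\tau=1$. Let $Y=(Z-\beta_i)/(X-i)$. By (M3), $\Lambda_\tau(Y^j)$ is a polynomial of degree at most $nj$ for $j\le T$. The elements $1,Y,\ldots,Y^{h-1}$ form a basis of $A=\K[Z]/(G_\tau)$. By the definition of $G_\tau$, the map $a\mapsto(\Lambda_\tau(aY^s))_{0\le s<h}$ is injective on $A$, so it identifies $A$ with $\K^h$.

Let $\mathbf v_j$ be the image of $Y^j$. It lies in $\Q[X]^h$ when $j+h-1\le T$. The determinant of $\mathbf v_0,\ldots,\mathbf v_{h-1}$ is a nonzero polynomial of some degree $b\le nh(h-1)$. Since $2h+b-1\le T$, the modules
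\[
\mathcal M_j=\Q[X]\mathbf v_0+\cdots+\Q[X]\mathbf v_j\qquad(h-1\le j\le h+b)
\]
are contained in $\Q[X]^h$, and they are free of rank $h$. A strict inclusion lowers the degree of the determinant of a basis. This chain has $b+1$ inclusions, so $\mathcal M_j=\mathcal M_{j+1}$ for some $j$. Multiplication by $Y$ then preserves $\mathcal M_j$, and has a matrix $\mathbf S$ over $\Q[X]$. Multiplication by $Z$ has matrix $\beta_i\mathbf I+(X-i)\mathbf S$ and characteristic polynomial $G_\tau$. This proves~\eqref{eq:anchor}.

\emph{Choosing an Assignment.}
If two types $\tau,\tau'$ give different bits to variable $i$, then by~\eqref{eq:anchor} the resultant of $G_\tau$ and $G_{\tau'}$ equals $\pm1$ at $X=i$. They are therefore coprime. Fix an irreducible factor of $G_\star$. By~\eqref{eq:divides}, each clause $C$ has some $\beta\in\Sat(C)$ for which this factor divides $G_{(C,\beta)}$. No two of the selected polynomials are coprime, so the selected assignments agree wherever they overlap. Together they satisfy $\varphi$, a contradiction.
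\end{proof}

\section{From Rank to Support}\label{sec:support}

Given a weighting $y$, call $w$ a \emph{node} of the spreading fiber $H$ if $y(x_{H,w}\,p)\ne0$ for some monomial $p$ of degree at most six.

\begin{proposition}[Support in Almost Every Fiber]\label{prop:support}
Suppose $\varphi$ is unsatisfiable and $y$ is a live weighting of degree at least nine. Then all but an $S^{-2}$ fraction of the spreading fibers have at least $k^3$ nodes.
\end{proposition}

\begin{proof}
We first prove a statement about one hash. If $y$ is live of degree at least three, then for all but an $S^{-3}$ fraction of hashes $F$ there are $k$ values $w$ such that $y(V_{F,w}\,p)\ne0$ for some monomial $p$ of degree at most two.

If a list has rank at least $k$, so do its digits. Select $k$ independent rows of the matrix formed by their columns and apply Lemma~\ref{lem:condenser}. The compression then has rank $k$ for all but $kN$ values of $\zeta$. By Proposition~\ref{prop:rank}, $\cL(\zeta_0)$ has rank $k$ except with probability $kN_1/p_1\le S^{-3}/2$. Fix such a $\zeta_0$.

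For each $l$, the list $\cL(\zeta_0,\zeta_l)$ has rank $k$ except with probability $2^{-3k-2}$. In that event at least $k$ of the variables $U_{\zeta_0,\zeta_l,v}$ have nonzero columns. Fix $k$ such vectors $v$. They are distinct modulo $p_3$, so their values $\sum_jv_j\lambda_l^j$ are distinct except with probability $k^3/p_3\le2^{-3k-2}$. The $k$ indices $l$ are independent, so all of them fail with probability at most $2^{-(3k+1)k}\le S^{-3}/2$.

Suppose index $l$ succeeds. For each of its $k$ vectors $v$, take a monomial $p$ of degree at most one with $y(U_{\zeta_0,\zeta_l,v}\,p)\ne0$. Since $\sum_wV_{F,w}=1$, some $w$ has $y(V_{F,w}U_{\zeta_0,\zeta_l,v}\,p)\ne0$. By~\eqref{eq:hash}, these $k$ values $w$ have distinct $l$th coordinates. This proves the statement.

Now let $H=(F,F',F'')$ be random. Apply the statement to $F$, and condition $y$ on each of the $k$ resulting monomials $V_{F,w}p$. Apply it to $F'$ for these $k$ weightings, condition again, and apply it to $F''$ for the resulting $k^2$ weightings. Each conditioning costs at most three in degree. By~\eqref{eq:triple} we obtain $k^3$ nodes, except with probability $(1+k+k^2)S^{-3}\le S^{-2}$.
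\end{proof}

\section{Applying a Hadamard Matrix along a Tree}\label{sec:tests}

\paragraph{Parameters.}
Let $t\ge1$ be a constant, to be chosen in Section~\ref{sec:encoding}. Set
\[
e=\binom{D+1}2,\quad q=De2^t,\quad\Delta_0=(t+10)Dq,\quad\Delta=(D^2+3)\Delta_0,\quad K=2^{D^22^t}3^tk^2.
\]
We take $k_0$ large enough that $KD\le k^3$, $2eK\le S$ and $D+D2^t+1\le S$. The set of \emph{classes} is
\[
\cJ=\{(j_1,j_2)\in\Z_{\ge0}^2:\gcd(j_1,j_2)=1,\ j_1+j_2\le D\}.
\]
Since $|\cJ|\le1+e\le2^D$, we can fix a surjection $\mathrm{cl}:\{\pm1\}^D\to\cJ$.

\subsection{The Tests}

A \emph{block} $B$ is a list of $e$ fibers: a spreading fiber $H_a$ for each $a\in[D]$, and a separating fiber $\zeta_{aa'}$ for each $a<a'$ in $[D]$. A \emph{label} specifies one entry of each of them. Let $\Sigma$ be the set of labels, and let $x_{B,w}$ be the product of the $e$ entries specified by $w\in\Sigma$. Take $\cR$ from Lemma~\ref{lem:signs} with $u=KD$ and $\eta=S^{-3^t}$. Since $K=O(\log S)$, this list has polynomial size.

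Consider the function
\[
\Phi(b_1,b_2,b_3,b_4)=\frac12\begin{pmatrix}b_1&b_2\end{pmatrix}\begin{pmatrix}1&1\\1&-1\end{pmatrix}\begin{pmatrix}b_3\\b_4\end{pmatrix}.
\]
On $\{\pm1\}^4$ it equals $b_1b_3$ if $b_1=b_2$, and $b_1b_4$ otherwise. It remains nonconstant after any two inputs are fixed. Indeed, if $b_3,b_4$ are free, one of them controls the output, and the case of $b_1,b_2$ is symmetric. If one input on each side is free, we can set the first so that the second controls the output.

Take $D$ complete $4$-ary trees of height $t$. A \emph{test} $\omega$ assigns a block $B_v$ and a function $\rho_v\in\cR$ to every leaf $v$. In a random test, all the fibers and functions are chosen independently and uniformly. Define
\[
g_v=\sum_{w\in\Sigma}\rho_v(w)\,x_{B_v,w}
\]
at a leaf, and define $g_v$ at an internal vertex by applying $\Phi$ to the polynomials of its children. At height $s$ the degree is at most $e2^s$. Writing $g_1,\ldots,g_D$ for the polynomials at the roots, put
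\[
\chi_{\omega,j}=\sum_{b:\ \mathrm{cl}(b)=j}\ \prod_{l=1}^D\frac{1+b_lg_l}2\qquad(j\in\cJ).
\]
This has degree at most $q$. At every choice, each $g_v$ is $\pm1$, exactly one $\chi_{\omega,j}$ is $1$, and the others are $0$.

\begin{proposition}[Moving Copies between Classes]\label{prop:steer}
Suppose $\varphi$ is unsatisfiable. Let $y$ be a weighting of degree $\Delta$ on $h$ copies, where $1\le h\le D$. Suppose that
\[
y\Bigl(\prod_{a=1}^h\chi^{(a)}_{\omega_0,j_a}\Bigr)\ne0
\]
for a test $\omega_0$ and classes $j_1,\ldots,j_h$. Then there is a partition of $[h]$ such that $j_a$ is constant on each part and the following holds. For any classes $j'_1,\ldots,j'_h$ that are constant on each part, all but an $S^{1-3^t}$ fraction of tests $\omega$ admit a monomial $p$ with
\[
y\Bigl(p\prod_{a=1}^h\chi^{(a)}_{\omega,j'_a}\Bigr)\ne0,
\]
where the polynomial inside has degree at most $\Delta$.
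\end{proposition}

The rest of this section proves the proposition.

\subsection{Tied and Split Copies}

Let $y'$ be a live weighting of degree at least $2\Delta_0$ on $h$ copies. Two copies $a,a'$ are \emph{tied} if
\[
y'\bigl((x_i^{(a)}-x_i^{(a')})\,p\bigr)=0\qquad\text{for all }i\in[N_3]\text{ and }\deg p\le\Delta_0.
\]
This is an equivalence relation. They are \emph{split} if there are $i\in[N_3]$ and a fixed sign such that $y'((x_i^{(a)}-x_i^{(a')})f)=\pm y'(f)$ for every $f$ of degree less than that of $y'$. Split copies stay split under conditioning.

\begin{lemma}[Tied Copies Agree]\label{lem:tied}
Let $a,a'$ be tied, and let $F$ be a polynomial in the entries of fibers. If $\deg F+\deg p<\Delta_0$, then $y'((F^{(a)}-F^{(a')})p)=0$.
\end{lemma}

\begin{proof}
Let $\deg p\le\Delta_0-2$. By~\eqref{eq:separator} and Lemma~\ref{lem:identities},
\[
(w-w')\,y'\bigl(x^{(a)}_{\zeta,w}x^{(a')}_{\zeta,w'}p\bigr)=y'\bigl((s_\zeta^{(a)}-s_\zeta^{(a')})\,x^{(a)}_{\zeta,w}x^{(a')}_{\zeta,w'}p\bigr)=0.
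\]
Summing over the entries of one fiber or the other gives $y'(x^{(a)}_{\zeta,w}p)=y'(x^{(a)}_{\zeta,w}x^{(a')}_{\zeta,w}p)=y'(x^{(a')}_{\zeta,w}p)$. So for such $p$, an entry of either kind of fiber can be moved from copy $a$ to copy $a'$. Apply this to the factors of each monomial of $F$ in turn.
\end{proof}

\begin{lemma}[The Partition]\label{lem:partition}
Under the hypothesis of Proposition~\ref{prop:steer}, one can condition $y$ to obtain a live weighting $y'$ of degree at least $2\Delta_0$ in which every two copies are tied or split. Tied copies have the same class $j_a$.
\end{lemma}

\begin{proof}
Begin by conditioning on $\prod_a\chi^{(a)}_{\omega_0,j_a}$. Suppose some pair $a,a'$ is neither tied nor split. Take $x=x_i$ and $p$ witnessing that it is not tied. Since
\[
x^{(a)}-x^{(a')}=x^{(a)}(1-x^{(a')})-(1-x^{(a)})x^{(a')},
\]
one of the two products on the right, multiplied by $p$, has nonzero value. Condition on it. By Lemma~\ref{lem:identities} the pair is now split. This happens at most $\binom D2$ times, so the total cost in degree is at most $Dq+\binom D2(\Delta_0+2)\le(D^2+1)\Delta_0$.

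If $j_a\ne j_{a'}$, the first conditioning and Lemma~\ref{lem:identities} give $y'(\chi^{(a)}_{\omega_0,j_a})=y'(1)\ne0$ and $y'(\chi^{(a')}_{\omega_0,j_a})=0$. By Lemma~\ref{lem:tied}, these copies are not tied.
\end{proof}

Our partition is the partition into tied copies. Fix this $y'$ and a set $A$ containing one copy from each part. Any two members of $A$ are split.

\subsection{Finding Many Distinct Labels}

Let $I$ be a set of at most $D2^t$ leaves whose blocks have been chosen. A \emph{thread} on $I$ consists of labels $w_{v,a}$, for $v\in I$ and $a\in A$, and a monomial $p$ of degree at most $6D|I|$, such that
\begin{equation}\label{eq:thread}
y'\Bigl(p\prod_{v\in I}\prod_{a\in A}x^{(a)}_{B_v,w_{v,a}}\Bigr)\ne0.
\end{equation}
The monomial in~\eqref{eq:thread} has degree at most $7Dq$. Call $I$ \emph{rich} if it has $K$ threads whose $K|A|$ labels at each leaf are all distinct. The empty set is rich.

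\begin{lemma}[Adding a Leaf]\label{lem:leaf}
Let $I$ be rich with $|I|<D2^t$, and let $v\notin I$. For a random block $B_v$, the set $I\cup\{v\}$ is rich except with probability $1/(2S)$.
\end{lemma}

\begin{proof}
Reveal the $e$ fibers of $B_v$ one at a time. Each thread keeps a monomial of nonzero value, initially the one in~\eqref{eq:thread}. Conditioning on it always leaves degree at least $2\Delta_0-7Dq\ge9$. Since the entries of a fiber sum to one, we can always multiply this monomial by some entry of a given fiber in a given copy and keep its value nonzero. Call this \emph{filling} that copy.

Suppose the next fiber is $H_a$ with $a\in A$. Apply Proposition~\ref{prop:support} to copy $a$ of each of the $K$ conditioned weightings. Except with probability $KS^{-2}$, the fiber has at least $KD$ nodes in each. Go through the threads in order. For each, select a node that no earlier thread has used in any copy of this fiber. Multiply by its entry in copy $a$ and by the witnessing monomial of degree at most six. Then fill the other copies in $A$.

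Suppose the next fiber is $\zeta=\zeta_{aa'}$ with $a,a'\in A$. For each conditioned weighting $y''$, the vector $(y''(x_i^{(a)}-x_i^{(a')}))_i$ is nonzero because the copies are split. Lemma~\ref{lem:condenser} with $r=1$ shows that $y''(s_\zeta^{(a)}-s_\zeta^{(a')})\ne0$ for all $K$ threads, except with probability $KN_3/p_4\le KS^{-2}$. This value equals $\sum_{w,w'}(w-w')\,y''(x^{(a)}_{\zeta,w}x^{(a')}_{\zeta,w'})$, so some $w\ne w'$ contribute. Multiply by these two entries and fill the other copies in $A$.

For any other fiber, fill all copies in $A$. The total failure probability is at most $eKS^{-2}\le1/(2S)$. The label of copy $a$ differs at $H_a$ from every label of an earlier thread. It differs at $\zeta_{aa'}$ from the label of copy $a'$ in its own thread.
\end{proof}

A \emph{skeleton} at a vertex is a subtree rooted there that contains exactly two children of each of its vertices of positive height. At height $s$ it has $2^s$ leaves. The omitted children of its vertices are its \emph{side vertices}.

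\begin{lemma}[Adding a Skeleton]\label{lem:skeleton}
Let $v$ have height $s$. Let $I$ be rich, with no leaves below $v$ and with $|I|+2^s\le D2^t$. Except with probability $\pi_s=S^{-3^s}/2$ over the blocks below $v$, there is a skeleton at $v$ whose leaves can be added to $I$ to give a rich set.
\end{lemma}

\begin{proof}
The case $s=0$ is Lemma~\ref{lem:leaf}. For $s>0$, try the four children in order. After a success, add the leaves found to the current rich set, and stop after two successes. Each attempt uses new blocks, so given the past it fails with probability at most $\pi_{s-1}$. If we do not get two successes, then three attempts fail. This has probability at most $4\pi_{s-1}^3=\pi_s$.
\end{proof}

\subsection{Reaching the Prescribed Classes}

\begin{proof}[Proof of Proposition~\ref{prop:steer}]
Apply Lemma~\ref{lem:skeleton} to the $D$ roots in turn. Except with probability $DS^{-3^t}$, we obtain skeletons whose $D2^t$ leaves form a rich set $I$. Fix $K$ threads witnessing this. They depend only on the blocks.

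Next reveal $\rho_v$ for $v\notin I$. This determines $g_u$ at every side vertex $u$. For each thread, each $a\in A$ and each side vertex $u$, multiply the polynomial of the thread by one of $(1\pm g_u^{(a)})/2$. The two options sum to one, so we can keep the value nonzero. A skeleton has $2^{t-s}$ side vertices at height $s<t$, so these factors add at most $tDq$ to the degree. Let $\Psi_r$ be the resulting polynomial for thread $r$. Then $y'(\Psi_r)\ne0$ and $\deg\Psi_r\le(t+7)Dq$.

For each $a\in A$, fix $b_a\in\{\pm1\}^D$ with $\mathrm{cl}(b_a)=j'_a$. Evaluate the trees using the selected signs at the side vertices and the signs $\rho_v(w_{v,a})$ at the leaves in $I$. Call the thread \emph{successful} if the roots take the values $b_a$ for every $a\in A$. Because $\Phi$ is nonconstant after any two inputs are fixed, induction on height shows that some setting of these leaf signs is successful.

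A thread involves at most $D^22^t$ leaf signs, and all the labels at a leaf are distinct. With uniform signs, the threads would succeed independently, each with probability at least $2^{-D^22^t}$. All would fail with probability at most $\exp(-3^tk^2)\le S^{-3^t}$. Drawing the remaining $\rho_v$ from $\cR$ adds at most $D2^tS^{-3^t}$. Altogether, some thread $r$ is successful except with probability $(D+D2^t+1)S^{-3^t}\le S^{1-3^t}$.

Write $\chi_a=\chi_{\omega,j'_a}$. At every choice where the fiber entries and side factors of $\Psi_r$ all equal one, we have $\chi_a^{(a)}=1$ for $a\in A$. Lemma~\ref{lem:identities} therefore gives
\[
y'\Bigl(\Psi_r\prod_{a\in A}\chi_a^{(a)}\Bigr)=y'(\Psi_r)\ne0.
\]
Now let $a'\notin A$ be tied to $a\in A$, so that $\chi_{a'}=\chi_a$. We may square the factor $\chi_a^{(a)}$ by Lemma~\ref{lem:identities}, and then move one of the two factors to copy $a'$ by Lemma~\ref{lem:tied}. Do this for every $a'\notin A$. The degree stays at most $(t+8)Dq<\Delta_0$. Finally, multiply $\Psi_r$ by the polynomial on which $y$ was conditioned and expand into monomials. One of them is the required $p$.
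\end{proof}

\section{From the Tests to Labeled Points}\label{sec:points}

\subsection{The Scales and the Signs}

A \emph{direction} is a nonzero $\mathbf m=(m_1,m_2)\in\Z_{\ge0}^2$ with $m_1+m_2\le D$. It is a positive integer multiple of a unique class $j(\mathbf m)$. For each class $j$, choose a pair of positive integers $\alpha_j=(\alpha_{j,1},\alpha_{j,2})$ such that
\begin{equation}\label{eq:convex}
\langle\mathbf m,\alpha_{j(\mathbf m)}\rangle\ge\langle\mathbf m,\alpha_j\rangle+D+1\qquad\text{for all directions }\mathbf m\text{ and all }j\ne j(\mathbf m).
\end{equation}
To do so, multiply the unit vectors $j/\|j\|_2$ by a large constant, round, and add $(1,1)$. There are finitely many inequalities, and each has a positive gap before scaling by Cauchy--Schwarz. Let $L=1+\max_{j,s}\alpha_{j,s}$, which depends only on $D$. Put
\[
\epsilon_{j,1}=(-1)^{j_2},\qquad\epsilon_{j,2}=(-1)^{j_1}.
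\]
At least one of these is $-1$, since $j_1$ and $j_2$ are not both even. On the other hand,
\begin{equation}\label{eq:even}
\epsilon_{j,1}^{m_1}\epsilon_{j,2}^{m_2}=1\qquad\text{when }j=j(\mathbf m).
\end{equation}

\subsection{The Points}

Let $E=(L+1)\Delta$, and let $d_0$ be the number of monomials of degree at most $E$ in the variables of the system. By Gaussian elimination, find a $d_0\times d_0$ integer matrix $\Pi$ whose kernel is $I_E$. Multiply it by $2^{D2^t}$, which clears the denominators of every $\chi_{\omega,j}$. Our points lie in $\R^{d_0}\times\R^{d_0}$, and we call the two factors \emph{halves}.

A point is a sum over \emph{atoms} of two kinds.
\begin{itemize}
\item A \emph{plain atom} consists of a half $s\in\{1,2\}$ and a monomial $p$ of degree at most $E$. Its polynomial is $p$, its scale is $0$, and its sign is $1$.
\item A \emph{marked atom} consists of a half $s$, a class $j$, a \emph{tier} $l\in\{0,\ldots,L\}$, and a monomial $p$ of degree at most $l\Delta$. In test $\omega$ its polynomial is $\chi_{\omega,j}\,p$. Its scale is $\alpha_{j,s}-l$, and its sign is $\epsilon_{j,s}$.
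\end{itemize}
Number the atoms $1,\ldots,J$. Write $\scl(i)$ and $\epsilon(i)$ for the scale and sign of atom $i$. Let $\mathbf f_i(\omega)\in\Z^{2d_0}$ contain $\Pi$ applied to its polynomial in its half, and zero in the other half.

For $0\le i\le J$, set $\gamma_i=\sum_{l=1}^Di^l(DJ^D+1)^l$. A sum $\gamma_{i_1}+\cdots+\gamma_{i_D}$ determines the first $D$ power sums of the indices. By Newton's identities, it determines the multiset $\{i_1,\ldots,i_D\}$. Put $\Gamma=D\gamma_J$ and $R=\Gamma S^{3^t}$. For each test $\omega$ and $\theta\in[R]$, output the two points
\begin{equation}\label{eq:points}
z^+=\sum_{i=1}^JW^{\scl(i)}\theta^{\gamma_i}\mathbf f_i(\omega),\qquad
z^-=\sum_{i=1}^J\epsilon(i)\,W^{\scl(i)}\theta^{\gamma_i}\mathbf f_i(\omega),
\end{equation}
with labels $+1$ and $-1$.

It remains to specify $W$. Let $d_1=(2d_0+1)^D$, and let $M_0\ge1$ bound the $D$th power of the magnitude of every entry of every $\mathbf f_i(\omega)$. Put
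\[
M=d_1\cdot d_1!\,M_0^{d_1},\qquad M_1=(\Gamma+1)(R+1)^\Gamma.
\]
Let $M_2=2^{ES^{O(1)}}$ be the bound from Lemma~\ref{lem:system} on the intended values of monomials of degree at most $E$. Take
\begin{equation}\label{eq:W}
W=1+JR^\Gamma M_2+2(J+1)^DR^\Gamma MM_1.
\end{equation}

\section{Hardness for Pairs of Points}\label{sec:pairs}

\begin{theorem}[Hardness for Pairs]\label{thm:pairs}
Fix positive integers $D$ and $c$. A deterministic polynomial-time algorithm maps $\varphi$ to a list of pairs $(z^+,z^-)$ of points in $\Z^d$, with coordinates of at most $d$ bits, such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\varphi$ is satisfiable, some intersection of two halfspaces contains every $z^+$ and no $z^-$.
\item If $\varphi$ is unsatisfiable, each PTF of degree $D$ takes different values at $z^+$ and $z^-$ for at most a $d^{-2c}$ fraction of the pairs.
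\end{enumerate}
\end{theorem}

\subsection{Completeness}

Let $\sigma$ satisfy $\varphi$. Evaluation at the intended solution vanishes on $I_E$, so it has the form $f\mapsto\langle\lambda,\Pi f\rangle$ for some $\lambda\in\Q^{d_0}$. We use the halfspaces $\langle\lambda,z_1\rangle\ge0$ and $\langle\lambda,z_2\rangle\ge0$, where $z_1,z_2$ are the halves of the point.

Fix a test, and let $j$ be the class with $\chi_{\omega,j}=1$ at the intended solution. Marked atoms of other classes contribute zero. In half $s$, the unique atom of class $j$ and tier zero contributes at least $W^{\alpha_{j,s}}$ in magnitude. Every remaining atom has scale at most $\alpha_{j,s}-1$, so together they contribute at most $JR^\Gamma M_2W^{\alpha_{j,s}-1}<W^{\alpha_{j,s}}$. Thus $\langle\lambda,z^+_s\rangle>0$, and $\langle\lambda,z^-_s\rangle$ is nonzero with sign $\epsilon_{j,s}$. The point $z^+$ lies in both halfspaces, and $z^-$ misses at least one.

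\subsection{Soundness}

Suppose $\varphi$ is unsatisfiable, and let $P$ be a real polynomial of degree at most $D$. Append a coordinate $1$ to the points. We regard it as an extra atom with index $0$, scale $0$ and sign $1$, whose vector is the new unit vector. Then $P(z)=\mathsf X(z\otimes\cdots\otimes z)$ for a symmetric linear form $\mathsf X$ on $(\R^{2d_0+1})^{\otimes D}$.

A \emph{term} is a tuple $\mathbf i=(i_1,\ldots,i_D)\in\{0,\ldots,J\}^D$. Its scale $\scl(\mathbf i)$ is the sum of the scales of its atoms. It is \emph{odd} if the product of their signs is $-1$. Define
\[
\mathbf f_{\mathbf i}(\omega)=\mathbf f_{i_1}(\omega)\otimes\cdots\otimes\mathbf f_{i_D}(\omega),\qquad
\size_\omega(\mathbf i)=W^{\scl(\mathbf i)}\,|\mathsf X(\mathbf f_{\mathbf i}(\omega))|,
\]
and let $N_\omega$ be the largest size of any term in test $\omega$. The tensors $\mathbf f_{\mathbf i}(\omega)$ lie in $\Z^{d_1}$ and have entries of magnitude at most $M_0$.

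\begin{lemma}[Odd Terms Are Dominated]\label{lem:dominated}
For each odd term $\mathbf i$, all but an $S^{1-3^t}$ fraction of tests satisfy $\size_\omega(\mathbf i)\le(M/W)N_\omega$.
\end{lemma}

\begin{proof}
We distinguish two cases according to the tiers in $\mathbf i$.

\emph{Case 1. Some Marked Atom Has Tier $L$.}
That atom has negative scale, and its vector is in the span of the vectors of plain atoms. By Lemma~\ref{lem:estimates}(a), in every test we can replace it by some plain atom while dividing $|\mathsf X(\mathbf f_{\mathbf i}(\omega))|$ by at most $M$. The scale rises by at least one, as required.

\emph{Case 2. Every Marked Atom Has Tier Less Than $L$.}
Choose a test $\omega_0$ maximizing $\nu=|\mathsf X(\mathbf f_{\mathbf i}(\omega_0))|$. We may assume $\nu>0$. Let $\mathcal Z$ consist of all tensors $\mathbf f_{\mathbf i'}(\omega)$, over all terms and tests, on which $|\mathsf X|<\nu/M$. By Lemma~\ref{lem:estimates}(a), $\mathbf f_{\mathbf i}(\omega_0)$ is outside the span of $\mathcal Z$. Hence some \emph{rational} linear form $\mathsf X'$ vanishes on $\mathcal Z$ but not on $\mathbf f_{\mathbf i}(\omega_0)$.

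Let the marked atoms of $\mathbf i$ be $(s_a,j_a,l_a,p_a)$ for $a\in[h]$. We have $h\ge1$ because $\mathbf i$ is odd. Define a functional $y$ on polynomials of degree at most $\Delta$ in $h$ copies as follows. For monomials $f_1,\ldots,f_h$, obtain $y(\prod_af_a^{(a)})$ by applying $\mathsf X'$ to the tensor that has $\Pi(p_af_a)$, placed in half $s_a$, in the position of the $a$th marked atom. The other positions keep their vectors, which do not depend on the test. Each $p_af_a$ has degree at most $E$, and $\Pi$ kills $I_E$. Thus $y$ is a weighting of degree $\Delta$. It satisfies the hypothesis of Proposition~\ref{prop:steer} with the test $\omega_0$ and the classes $j_a$.

Take the partition given by that proposition. For nonempty $Q\subseteq[h]$, let $\mathbf m(Q)$ be the direction that counts the members of $Q$ in each half. Give every member $a$ of a part $Q$ the class $j'_a=j(\mathbf m(Q))$. For all but an $S^{1-3^t}$ fraction of tests $\omega$, the proposition supplies a monomial $\prod_af_a^{(a)}$. Let $\mathbf i'$ be obtained from $\mathbf i$ by replacing the $a$th marked atom with $(s_a,j'_a,l_a+1,p_af_a)$ for every $a$. This is a valid term, and $\mathsf X'(\mathbf f_{\mathbf i'}(\omega))\ne0$. Its tensor is therefore outside $\mathcal Z$, so
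\begin{equation}\label{eq:magnitude}
|\mathsf X(\mathbf f_{\mathbf i'}(\omega))|\ge\nu/M\ge|\mathsf X(\mathbf f_{\mathbf i}(\omega))|/M.
\end{equation}

We now compare scales. If the members of a part $Q$ have class $j$ in $\mathbf i$, they contribute $\epsilon_{j,1}^{m_1}\epsilon_{j,2}^{m_2}$ to the sign of $\mathbf i$, where $(m_1,m_2)=\mathbf m(Q)$. Since $\mathbf i$ is odd, \eqref{eq:even} shows that some part has $j\ne j(\mathbf m(Q))$. By~\eqref{eq:convex}, changing the class of that part gains at least $D+1$, and changing the class of any other part loses nothing. Increasing the tiers loses $h\le D$. Hence $\scl(\mathbf i')\ge\scl(\mathbf i)+1$. Together with~\eqref{eq:magnitude}, this gives $N_\omega\ge(W/M)\size_\omega(\mathbf i)$.
\end{proof}

\paragraph{Obtaining Equal Signs.}
Discard the tests for which Lemma~\ref{lem:dominated} fails for some odd term, and fix a remaining test. If $N_\omega=0$, then $P(z^+)=P(z^-)=0$ for every $\theta$. Suppose $N_\omega>0$. Only odd terms contribute to the difference of the two values, so by~\eqref{eq:W},
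\[
|P(z^+)-P(z^-)|\le2(J+1)^DR^\Gamma(M/W)N_\omega<N_\omega/M_1.
\]
As a polynomial in $\theta$, $P(z^+)$ has degree at most $\Gamma$. Two terms give the same power of $\theta$ only when they are permutations of each other, and then their contributions are equal because $\mathsf X$ is symmetric. Some coefficient therefore has magnitude at least $N_\omega$. By Lemma~\ref{lem:estimates}(b), $|P(z^+)|\ge N_\omega/M_1$ for all but $\Gamma$ values of $\theta$. At those points the two signs agree. The fraction of pairs on which they differ is thus at most
\begin{equation}\label{eq:fraction}
(J+1)^DS^{1-3^t}+\Gamma/R\le(J+1)^DS^{2-3^t}.
\end{equation}

\subsection{Choosing the Height and Encoding the Output}\label{sec:encoding}

In this paragraph, implied constants depend only on $D$. We have $E=O(t2^t)$. By Lemma~\ref{lem:system}, the numbers $d_0$, $J$, $d_1$ and $\Gamma$ are $S^{O(E)}$. So are the bit lengths of the entries of $\Pi$ and of the $\mathbf f_i(\omega)$. Consequently $M$, $R$, $M_1$, $M_2$ and $W$ have $S^{O(E)}$ bits. Multiply all points by $W^L$ to make them integral. There is then an integer $\kappa$, depending only on $D$, such that
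\[
d=S^{\kappa t2^t}
\]
is at least $2d_0$, at least $(J+1)^D$, and at least the bit length of every coordinate. Pad the points with zeros to dimension $d$. Neither scaling nor padding changes the sign patterns that PTFs of degree $D$ can take on the list.

Choose the constant $t$ so that $3^t\ge(2c+1)\kappa t2^t+2$, and then choose $k_0$ as in Section~\ref{sec:tests}. The fraction in~\eqref{eq:fraction} is at most $dS^{2-3^t}\le d^{-2c}$. The forest has constantly many leaves, and there are polynomially many blocks and functions in $\cR$. Hence there are polynomially many tests and values of $\theta$, and we can list all the points in deterministic polynomial time. This proves Theorem~\ref{thm:pairs}.

\section{Proof of the Main Theorem}

\paragraph{From Pairs to Agreement.}
Apply Theorem~\ref{thm:pairs} and list both points of every pair with their labels. A satisfiable formula gives case (i) of Problem~\ref{prob}. For an unsatisfiable formula, take any Boolean function of at most $d^c$ PTFs of degree $D$. On all but a $d^c\cdot d^{-2c}=d^{-c}$ fraction of the pairs, each of these PTFs has the same value at both points. The hypothesis is correct on exactly one point of every such pair. Its agreement is therefore at most $1/2+d^{-c}/2$, which proves Theorem~\ref{thm:main}.

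\paragraph{PAC Learning.}
Suppose a learner as in Corollary~\ref{cor:pac} exists. Our examples have at most $d^2$ bits, and the target $\lambda$ solves a linear system of size $d^{O(1)}$ with an exponent that does not depend on $c$. So we can choose $c$ such that the learner runs in time at most $d^c$ and attains advantage greater than $d^{-c}$ with probability at least $2/3$. Run it for $d^c$ steps on the uniform distribution over the list. Accept if it outputs a hypothesis of the stated form whose agreement, computed exactly, exceeds $1/2+d^{-c}$. A satisfiable formula is accepted with probability at least $2/3$, and an unsatisfiable formula is never accepted. Thus $\mathrm{NP}=\mathrm{RP}$, proving Corollary~\ref{cor:pac}.

\end{document}
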